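\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!45!black,citecolor=green!35!black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\NE}{\overline{\operatorname{NE}}_1}
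\newcommand{\NM}{\overline{\operatorname{NM}}_1}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}^1}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rk}{rk}

\title{\bfseries The Nef-Curve Cone of an Almost Homogeneous Variety\\ and a Question of Peternell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Peternell asked whether the $K_X$-negative part of the nef-curve cone is locally rational polyhedral, and whether its extremal rays are spanned by rational curves when $X$ is rationally connected. We prove both statements, for the whole cone, on every $\Q$-factorial projective variety on which a linear algebraic group has a dense orbit. In particular, the effective cone of every such compactification of a homogeneous space is finitely generated. We also answer the question for arbitrary manifolds. Local polyhedrality holds on surfaces and at every class for which the tangent bundle has positive minimal slope, but it fails on a rational threefold. The statement about rational curves already fails on a rational surface.
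\end{abstract}
\medskip\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 14E30; Secondary 14M17, 14C20, 14M22.
\par\noindent\textbf{Keywords.}
Nef-curve cone; effective cone; almost homogeneous variety; free rational curves.

\section{Introduction}\label{sec:intro}

Let $X$ be a complex projective variety. The nef-curve cone $\NM(X)\subset N_1(X)$ is the dual of the pseudoeffective cone $\Eff(X)$. By \cite{BDPP13}, it is the closed cone spanned by curves in covering families. The cone theorems of Batyrev, Araujo, Lehmann and Das \cite{Araujo10,Batyrev92,Das20,Lehmann12} concern the larger cone $\NE(X)_{K_X\ge0}+\NM(X)$. Using Xu's free curves on singular Fano varieties \cite{Xu26}, Wu \cite{Wu26} shows that the negative extremal rays of this larger cone are spanned by free rational curves, even for dlt pairs. The enlargement can absorb $K_X$-negative extremal rays of $\NM(X)$, so these theorems do not decide the following question of Peternell \cite[Question~6.2(1),(3)]{Peternell12}.

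\begin{question}\label{que:peternell}
Let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item[\rm(i)] Is the $K_X$-negative part of $\NM(X)$ locally rational polyhedral?
\item[\rm(ii)] If $X$ is rationally connected, is each extremal ray of this part represented by a covering family of rational curves?
\end{enumerate}
\end{question}

We call a cone \emph{rational polyhedral near} $\alpha$ if it agrees with a rational polyhedral cone in a neighbourhood of $\alpha$. Lehmann \cite[Section~4]{Lehmann12} observes that (i) fails for a $\PP^1$-bundle over an abelian surface constructed by Cutkosky \cite{Cutkosky86}, and he leaves the case of surfaces open. That example is not rationally connected. On varieties of Fano type, both parts have a positive answer by \cite{BCHM10,Xu26}.

Peternell's question arose in the study of positivity of tangent bundles, where the basic examples are the almost homogeneous varieties, that is, varieties with a dense orbit of an algebraic group. Their effective cones are known to be finitely generated when a connected solvable linear group has a dense orbit. This covers spherical varieties \cite{Brion93} and compactifications of vector groups \cite{HT99}. A general homogeneous space has no such orbit, and its compactifications need not be of Fano type. For example, the blow-up of $\PP^3$ at nine very general points of a plane is almost homogeneous, and its Mori cone has infinitely many extremal rays. Our main result treats every linear group and every stabilizer.

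\begin{theorem}[Almost homogeneous varieties]\label{thm:main}
Let $X$ be a normal $\Q$-factorial complex projective variety on which a connected linear algebraic group acts with a dense orbit $U$.
\begin{enumerate}
\item[\rm(a)] The cone $\Eff(X)$ is generated by finitely many effective divisors.
\item[\rm(b)] Every nonzero rational class in $\NM(X)$ is a positive multiple of $f_*[\PP^1]$ for a free map $f:\PP^1\to X_{\rm sm}$ whose image meets $U$.
\end{enumerate}
In particular, there are finitely many movable rational curves $C_i$ with
\[
\NM(X)=\sum_i\R_{\ge0}[C_i].
\]
\end{theorem}

Here a nonconstant map $f$ is \emph{free} if $f^*T_X$ is globally generated. The generators in (a) can be read off from the boundary and one faithful representation of the group; see Proposition~\ref{prop:eff}. Part (a) also shows that the Fujita invariant $\min\{t:K_X+tL\in\Eff(X)\}$ is rational for every big line bundle $L$. This is the exponent in the Batyrev--Manin conjecture, which is studied for these varieties in \cite{HTT15}. Rational curves contained in $U$ were studied by Bien, Borel and Koll\'ar \cite{BBK96}.

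Our second result answers Question~\ref{que:peternell} without a group action. For $\alpha\in\NM(X)$, write $\mu_\alpha^{\min}(\cF)$ for the least value of $c_1(\cQ)\cdot\alpha/\rk\cQ$ over the nonzero torsion-free quotients $\cQ$ of a sheaf $\cF$.

\begin{theorem}[Arbitrary manifolds]\label{thm:general}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $X$ be a smooth complex projective variety and $\alpha\in\NM(X)$. Suppose that $\mu_\alpha^{\min}(T_X)>0$, or that $\dim X=2$ and $K_X\cdot\alpha<0$. Then $\NM(X)$ is rational polyhedral near $\alpha$.
\item[\rm(b)] There are smooth projective rational varieties for which Question~\ref{que:peternell}{\rm(i)} has a negative answer in every dimension at least three. The same holds for Question~\ref{que:peternell}{\rm(ii)} in every dimension at least two.
\end{enumerate}
\end{theorem}

In (a) we make no claim that the rays are spanned by rational curves.

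The new step in Theorem~\ref{thm:main} is a construction of curves with a prescribed class. It is easy to construct a section with that class of a bundle over $\PP^1$ with fibre $X$. We choose one for which an associated vector bundle is as balanced as possible, and show that any remaining large gap in its splitting type comes from an equivariant subsheaf on $X$. This is a restriction argument of Grauert--M\"ulich type \cite{GM75}; compare also the passage from filtrations to bundles on curves in \cite{FW94}. It gives finite generation directly. It gives a rational curve unless the class is orthogonal to a movable divisor. In that case we pass to a fibre and use induction on dimension, as Wu \cite[Section~3]{Wu26} does for the enlarged cone.

Section~\ref{sec:negative} proves Theorem~\ref{thm:general}. Section~\ref{sec:proof}, which is independent of it, proves Theorem~\ref{thm:main}.

\section{Movable divisors and the negative part of the cone}\label{sec:negative}

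Throughout this section $X$ is smooth and projective of dimension $n$.

\subsection{Local polyhedrality}\label{subsec:local}

Write $\Mov(X)$ for the closed cone of movable divisors. We use three known facts.
\begin{enumerate}
\item A limit of normalized classes of pairwise distinct prime divisors lies in $\Mov(X)$; see \cite[proof of Lemma~3.1]{Wu26}.
\item If an $\R$-divisor $D$ has nonzero class in $\Mov(X)$, there is an ample divisor $A$ with $h^0(X,\lfloor mD\rfloor+A)\to\infty$ as $m\to\infty$ \cite[Theorem~V.1.11]{Nakayama04}.
\item For $\alpha\in\NM(X)$, the maximal $\alpha$-slope of a tensor product of vector bundles is the sum of the maximal slopes of the factors \cite[Theorem~4.2]{GKP16}.
\end{enumerate}
The next proof uses Bost's slope method \cite{Bost01}. Ottem \cite{Ottem16} uses a similar bound on sections for subvarieties with ample normal bundle.

\begin{lemma}\label{lem:orth}
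If $\mu=\mu^{\min}_\alpha(T_X)>0$, then $D\cdot\alpha>0$ for every nonzero $D\in\Mov(X)$.
\end{lemma}
\begin{proof}
Let $t$ be a positive integer and $L$ a line bundle with $L\cdot\alpha\le t\mu$. Put $h=h^0(X,L)$. Filter the trivial bundle $H^0(X,L)\otimes\cO_X$ by the kernels of its maps to the jet bundles of $L$. The $j$-th graded piece, of rank $r_j$, embeds in $\operatorname{Sym}^j\Omega_X\otimes L$. By the third fact, its slope is at most $(t-j)\mu$. The total degree is zero, so $\sum_j jr_j\le th$. The pieces with $j\le2t$ therefore have total rank at least $h/2$, and
\[
h\le 2\binom{2t+n}{n}.
\]
If $D\cdot\alpha=0$, the numbers $(\lfloor mD\rfloor+A)\cdot\alpha$ are bounded. The estimate then contradicts the second fact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Fix dual norms on $N^1(X)$ and $N_1(X)$. Suppose first that $\mu^{\min}_\alpha(T_X)>0$. For some $\epsilon>0$, only finitely many prime divisors $P$ satisfy $P\cdot\alpha<\epsilon\|P\|$. Otherwise the first fact would give a nonzero movable class orthogonal to $\alpha$, contrary to Lemma~\ref{lem:orth}. A class within distance $\epsilon$ of $\alpha$ is nonnegative on all the other prime divisors. It is therefore nef exactly when it is nonnegative on these finitely many.

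Now let $X$ be a surface with $K_X\cdot\alpha<0$. By Zariski decomposition, an extremal ray of $\NE(X)$ is either nef or spanned by an irreducible curve of negative square. In particular, distinct extremal rays intersect nonnegatively. Suppose that $R_1,R_2,\dots$ are unit vectors on distinct extremal rays, with $R_k\cdot\alpha\to0$. Pass to a subsequence converging to $D$. Then $D^2=\lim R_k\cdot R_{k+1}\ge0$ and $D\cdot\alpha=0$. The Hodge index theorem makes $D$ a positive multiple of $\alpha$, so $K_X\cdot D<0$. This contradicts the discreteness statement in Mori's cone theorem.

Thus finitely many extremal rays are orthogonal to $\alpha$, and $\alpha$ has a positive lower bound on the unit vectors of the others. Near $\alpha$, only the orthogonal rays impose conditions. Each of them is rational. Indeed, if such a ray is not spanned by a curve of negative square, it is nef and hence equals $\R_{\ge0}\alpha$. It is then $K_X$-negative, and the cone theorem applies.
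\end{proof}

\subsection{Counterexamples on rational varieties}\label{subsec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
For $k\ge1$ one has $\NM(X\times\PP^k)=\NM(X)\times\R_{\ge0}$, and an irreducible curve of class $(\alpha,0)$ lies in a copy of $X$. It therefore suffices to give a surface for (ii) and a threefold for (i).

\smallskip\noindent\emph{The surface.}
Start with the Hirzebruch surface $\mathbb F_3$, with negative section $S$ and fibre class $F$. In each of four fibres, blow up a point off $S$, and then blow up the node of the resulting fibre. On the new surface $X$ these fibres are
\[
A_i+2M_i+B_i,\qquad A_i^2=B_i^2=-2,\quad M_i^2=-1\qquad(1\le i\le4),
\]
where $A_i$ meets $S$ and is disjoint from $B_i$. Put
\[
\alpha=2S+A_1+A_2+A_3+A_4+2F.
\]
Then $\alpha\cdot S=\alpha\cdot A_i=\alpha\cdot B_i=0$ and $\alpha\cdot F=2$. Hence $\alpha$ is nef and $\alpha^2=4$. Also $K_X\cdot\alpha=-2$. The nine curves $S,A_i,B_i$ are linearly independent and $\rho(X)=10$, so $\alpha$ spans an extremal ray of $\NM(X)$.

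An irreducible curve with class on this ray is disjoint from every $A_i$ and $B_i$. It meets the four special fibres only along their double components. Its normalization, of genus $g$, thus maps to $\PP^1$ with some degree $d>0$ and with even ramification indices over four points. The Riemann--Hurwitz formula gives $2g-2\ge-2d+4\cdot d/2=0$. So the ray contains no rational curve.

\smallskip\noindent\emph{The threefold.}
We apply Cutkosky's construction over a rational base. Let $Y$ be the blow-up of $\PP^2$ at nine very general points. The class $\delta=-K_Y$ is nef with $\delta^2=0$, and $Y$ contains infinitely many $(-1)$-curves $E_k$. By the Hodge index theorem, the rays of the nef classes $\delta+E_k$ converge to the ray of $\delta$. If $\NM(Y)$ were polyhedral near $\delta$, then $\delta+E_k-\epsilon\delta$ would be nef for large $k$ and small $\epsilon>0$. But this class has degree $-\epsilon$ on $E_k$.

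Let $A$ be ample on $Y$, let $p:X=\PP(\cO_Y\oplus\cO_Y(A))\to Y$, and let $S$ be the section with normal bundle $\cO_Y(-A)$. From
\[
H^0(X,kS+p^*D)=\bigoplus_{i=0}^kH^0(Y,D-iA)
\]
we get $\Eff(X)=\R_{\ge0}S+p^*\Eff(Y)$. The map $\beta\mapsto(S\cdot\beta,p_*\beta)$ therefore identifies $\NM(X)$ with $\R_{\ge0}\times\NM(Y)$. This cone is not polyhedral near $\alpha=(0,\delta)$. Finally, $-K_X=2S+p^*(A-K_Y)$, so $K_X\cdot\alpha=-A\cdot\delta<0$.
\end{proof}

\section{Proof of the almost homogeneous cone formula}\label{sec:proof}

Let $G$ be the group, $x_0\in U$ a point, and $H$ its stabilizer. Write $\fg$ and $\fh$ for the Lie algebras. Until Section~\ref{subsec:induction} we assume:
\begin{equation}\label{eq:standing}
\text{$X$ is smooth, $H$ is connected, and $\pi_1(G)$ is torsion-free.}
\end{equation}
The last condition means that $\Pic G=0$, so every line bundle on $X$ has a $G$-linearization \cite{KKLV89}. It also identifies $\pi_1(G)$ with $\Hom(X^*(G),\Z)$, where $X^*$ denotes the character group.

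Let $B_1,\dots,B_r$ be the prime divisors in $X\setminus U$. They are $G$-stable. Taking the fibre at $x_0$ gives an exact sequence
\begin{equation}\label{eq:pic}
\bigoplus_j\Z B_j\longrightarrow\Pic^G(X)\longrightarrow X^*(H)\longrightarrow0.
\end{equation}
Indeed, a linearized bundle whose fibre is the trivial $H$-module has an invariant trivialization on $U$. For surjectivity, extend a homogeneous line bundle from $U$ to $X$ and linearize the extension. The two linearizations on $U$ differ by a character of $G$. We call a curve class \emph{integral} if it has integer degree on every line bundle.

\subsection{Equivariant quotients and boundary discs}\label{subsec:discs}

Let $\cF$ be a nonzero $G$-equivariant vector bundle on $X$, with fibre $F$ at $x_0$. A proper $H$-submodule $A\subsetneq F$, possibly zero, defines a subbundle $\cF_A$ of $\cF|_U$. Let $\cQ_A$ be the torsion-free quotient of $\cF$ that restricts to $\cF|_U/\cF_A$ on $U$.

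For $1\le k\le\rk\cF$ and $\chi\in X^*(H)$, put $W_{k,\chi}=\Hom_H(\bigwedge^kF,\chi)$. Only finitely many of these spaces are nonzero. Choose $L_\chi\in\Pic^G(X)$ with fibre $\chi$. A nonzero $\eta\in W_{k,\chi}$ extends to a nowhere vanishing equivariant map $\bigwedge^k\cF\to L_\chi$ over $U$. After twisting $L_\chi$ by boundary divisors, we may assume that all these maps are regular on $X$. Let $o_j(\eta)$ be the vanishing order of $\eta$ along $B_j$.

If $A$ has codimension $k$, let $\eta_A$ be the projection $\bigwedge^kF\to\det(F/A)=\chi$. Since $\cQ_A$ is locally free in codimension one,
\begin{equation}\label{eq:det}
\det\cQ_A=L_\chi\Bigl(-\sum_jo_j(\eta_A)B_j\Bigr).
\end{equation}
Each $o_j$ takes finitely many values on a finite-dimensional space. Hence \emph{only finitely many line bundles $\det\cQ_A$ occur}. For any $\alpha\in N_1(X)$ we may therefore define
\[
\mu^G_\alpha(\cF)=\min_A\frac{\det\cQ_A\cdot\alpha}{\rk\cQ_A}.
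\]

The loci where the sheaves $\cQ_A$ fail to be locally free may cover the boundary. The next lemma bounds the resulting error. Write $\mathbb D$ for the unit disc.

\begin{lemma}\label{lem:discs}
For each $j$ there are a constant $c_j$ and holomorphic maps $\gamma_{j,1},\gamma_{j,2},\ldots:\mathbb D\to X$ with the following properties. Each $\gamma_{j,l}$ sends $\mathbb D\setminus\{0\}$ into $U$, meets $B_j$ transversely at $0$, and meets no other $B_i$. For every $N$ and every nonzero $\eta$ in one of the spaces $W_{k,\chi}$,
\[
\sum_{l=1}^N\ord_0(\gamma_{j,l}^*\eta)\le N\,o_j(\eta)+c_j.
\]
\end{lemma}
\begin{proof}
At a general point of $B_j$ choose a polydisc, with coordinates $(z,y)$, that meets $X\setminus U$ exactly in $\{z=0\}$. Put $\gamma_y(z)=(z,y)$. The order $\ord_0\gamma_y^*\eta$ is finite, because $\eta$ has no zero on $U$. It is upper semicontinuous in $y$ and in $[\eta]\in\PP(W_{k,\chi})$. After shrinking the polydisc, compactness bounds it by a constant $b$.

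This order equals $o_j(\eta)$ unless the leading coefficient $(z^{-o_j(\eta)}\eta)|_{z=0}$ vanishes at $y$. The leading coefficients lie in finitely many spaces of vector-valued holomorphic functions of $y$, each of dimension at most some $w$. Choose $y_1,y_2,\dots$ successively. At each step, consider the nonzero subspaces of these spaces that are cut out by vanishing at a subset of the earlier points. Take the next point outside the common zero set of each such subspace. Then every additional point lowers the dimension, so a nonzero leading coefficient vanishes at $y_l$ for fewer than $w$ indices $l$. Put $\gamma_{j,l}=\gamma_{y_l}$ and $c_j=wb$.
\end{proof}

\subsection{Gauged curves of prescribed degree}\label{subsec:gauged}

A \emph{gauged curve} is a triple $(C,E,s)$, where $C\cong\PP^1$, $E$ is a holomorphic principal $G$-bundle on $C$, and $s$ is a holomorphic section of $E\times^GX$ that meets $E\times^GU$. The set $C^\circ=s^{-1}(E\times^GU)$ has finite complement. An equivariant bundle $\cF$ induces a bundle $E\times^G\cF$ on $E\times^GX$, and we write $s^*\cF$ for its pullback to $C$. For a $G$-module $V$ we put $E(V)=s^*(V\otimes\cO_X)$.

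The gauged curve has \emph{degree} $\beta\in N_1(X)$ if $\deg s^*L=L\cdot\beta$ for all $L\in\Pic^G(X)$. In that case every character of $G$ has degree zero on $E$. Consequently every $E(V)$ has degree zero, and $E$ is topologically trivial by \eqref{eq:standing}. If $E$ is holomorphically trivial, then $s$ is a rational curve in $X$ of class $\beta$.

We use Grauert's theorem \cite{Grauert58} that a holomorphic principal bundle with connected structure group on an open Riemann surface is trivial.

\begin{proposition}\label{prop:gauged}
Let $\alpha\in N_1(X)$ be integral with $B_j\cdot\alpha\ge0$ for all $j$, and let $\cF$ be a nonzero equivariant vector bundle. There is a constant $c$ such that, for every $m\ge1$, some gauged curve of degree $m\alpha$ satisfies
\[
s^*\cF\cong\bigoplus_i\cO_{\PP^1}(a_i)\qquad\text{with}\qquad a_i\ge m\,\mu^G_\alpha(\cF)-c\quad\text{for all }i.
\]
\end{proposition}
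\begin{proof}
\emph{Step 1: construction.}
Take the discs $\gamma_{j,l}$ with $1\le l\le mB_j\cdot\alpha$, together with one constant disc at $x_0$. Embed their sources disjointly in $\PP^1$. Since $H$ is connected, each of these maps $\gamma$ lifts over $\mathbb D\setminus\{0\}$ to a holomorphic map $g_\gamma$ into $G$ with $g_\gamma x_0=\gamma$. Use the $g_\gamma$ to glue the trivial $G$-bundle on the complement of the centres to the trivial bundles on the discs. The constant section $x_0$ and the maps $\gamma$ glue to a section $s$.

The homomorphism $L\mapsto\deg s^*L-mL\cdot\alpha$ vanishes on the $B_j$. By \eqref{eq:pic} it factors through $X^*(H)$. Every homomorphism $X^*(H)\to\Z$ is the pairing with a cocharacter of $H$, because $H$ maps onto its maximal torus quotient with connected kernel. Multiplying the lift of the constant disc by a suitable cocharacter, we obtain a gauged curve of degree $m\alpha$.

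Call a gauged curve of degree $m\alpha$ \emph{admissible} if the points of $C\setminus C^\circ$ correspond bijectively to the chosen $\gamma_{j,l}$, and $s=\gamma_{j,l}$ near the corresponding point for some local coordinate and trivialization of $E$. Among admissible curves, choose one for which
\[
\cV=s^*\cF\cong\bigoplus_{i=1}^{e}\cO(a_i),\qquad a_1\le\dots\le a_e,
\]
has the least possible value of $\sum a_i^2$.

Let $k$ be the least index with $a_{k+1}-a_k\ge2$, and put $k=e$ if there is none. Set
\[
\cA=\bigoplus_{i>k}\cO(a_i),\qquad \cN=\mathcal Hom(\cA,\cV/\cA).
\]
All summands of $\cN$ have degree at most $-2$, so $\cN^*\otimes K_C$ is globally generated.

\smallskip\noindent\emph{Step 2: the subbundle comes from $X$.}
We claim that $\cA|_{C^\circ}=s^*\cF_A$ for an $H$-submodule $A\subsetneq F$.

Choose a coordinate disc in $C^\circ$, with coordinate $z$, and a trivialization of $E$ over it in which $s=x_0$. On this disc $\cV$ is trivial with fibre $F$, and $\cA$ is a holomorphic map $a(z)$ to a Grassmannian of $F$. The derivative $a'(z)$ is a local section of $\cN$. So is the tangent vector $\xi\cdot a(z)$, for each $\xi\in\fh$.

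Fix $q\ge1$. Cut $C$ along a circle $\Gamma$ centred at $z=0$, and reglue the two pieces in one of two ways, depending on a small parameter $\tau$. In the first, we identify neighbourhoods of $\Gamma$ by the time-$\tau$ flow of $z^{-q}\partial_z$ and use the identity on $G$. This is a Schiffer variation. In the second, we keep $C$ and reglue $E$ by $\exp(\tau z^{-q}\xi)$. Both operations preserve the section $s=x_0$ near $\Gamma$. Neither changes the genus, the degree, or the germs at $C\setminus C^\circ$. Each therefore gives a holomorphic family of admissible curves, with associated bundles $\cV_\tau$.

By semicontinuity, the splitting type of $\cV_\tau$ is majorized by that of $\cV$ for small $\tau$. If the two types differed, the sum of squares would drop. So the splitting type is constant. The sections of $\cV(-a_k-2)$ then extend to the family, and they generate a holomorphic family of subbundles $\cA_\tau\subset\cV_\tau$ extending $\cA$.

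On each of the two pieces, the bundle $\cV_\tau$ is identified with $\cV$. Differentiating $\cA_\tau$ at $\tau=0$ gives sections $n_1$ and $n_2$ of $\cN$, holomorphic on neighbourhoods of the closed inside and the closed outside of $\Gamma$. Differentiating the gluing condition gives
\[
n_1-n_2=\pm z^{-q}\theta\qquad\text{near }\Gamma,
\]
where $\theta=a'$ in the first case and $\theta=\xi\cdot a$ in the second. For $\phi\in H^0(C,\cN^*\otimes K_C)$, Cauchy's theorem on the two pieces yields
\[
\oint_\Gamma z^{-q}\langle\phi,\theta\rangle=0.
\]
This holds for every $q\ge1$, so $\langle\phi,\theta\rangle$ vanishes identically. Global generation gives $\theta=0$. Thus $a(z)$ is a constant subspace $A$, and $A$ is stable under $\fh$, hence under $H$. The subbundles $\cA$ and $s^*\cF_A$ agree on a disc, and therefore on all of $C^\circ$.

\smallskip\noindent\emph{Step 3: the estimate.}
By Step~2, the map $s^*\eta_A:\bigwedge^k\cV\to s^*L_\chi$ factors through $\det(\cV/\cA)$. Its zeros lie at the centres of the discs $\gamma_{j,l}$. Lemma~\ref{lem:discs} and \eqref{eq:det} give
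\[
a_1+\dots+a_k=mL_\chi\cdot\alpha-\sum_{j,l}\ord_0(\gamma_{j,l}^*\eta_A)\ge m\det\cQ_A\cdot\alpha-\sum_jc_j.
\]
By the choice of $k$, we have $a_i\le a_1+e$ for $i\le k$. Dividing by $k=\rk\cQ_A$ proves the proposition with $c=e+\sum_jc_j$.
\end{proof}

The class $\alpha$ in Proposition~\ref{prop:gauged} need not be nef, so the proposition can be used to test nefness.

\begin{proposition}\label{prop:eff}
Assume \eqref{eq:standing}. Let $V\ne0$ be a faithful representation of $G$ and put $\cF=V\otimes\cO_X$. Then $\Eff(X)$ is generated by $B_1,\dots,B_r$ and the finitely many classes $\det\cQ_A$, where $A$ runs over the proper $H$-stable subspaces of $V$.
\end{proposition}
\begin{proof}
The sheaves $\cQ_A$ are globally generated, so all the listed classes are effective. They span a rational polyhedral cone. It suffices to show that an integral class $\alpha$ that is nonnegative on this cone is nonnegative on every line bundle $L$ with a nonzero section.

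We have $\mu^G_\alpha(\cF)\ge0$. For each $m$, Proposition~\ref{prop:gauged} gives a gauged curve of degree $m\alpha$ for which the summands of $E(V)$ have degree at least $-c$. Since $E(V)$ has degree zero, its splitting type is bounded independently of $m$.

Linearize $L$. As $V$ is faithful, the $G$-module $H^0(X,L)$ is a quotient of a submodule $V'$ of a finite sum $T$ of tensor products of copies of $V$ and $V^*$. The summands of $E(V')\subset E(T)$ have degrees bounded above. These degrees add up to zero, so they are also bounded below, by some $-c'$ independent of $m$.

The base locus of $|L|$ is a proper $G$-stable closed subset, so it misses $U$. The evaluation map $E(V')\to s^*L$ is therefore nonzero. Hence $mL\cdot\alpha\ge-c'$ for all $m$, and $L\cdot\alpha\ge0$.
\end{proof}

\subsection{From gauged curves to rational curves}\label{subsec:untwist}

Call a nonzero effective divisor $M$ \emph{moving} if $|M|$ has no fixed component. We use the theorem of Campana and P\u aun \cite[Theorem~1.1]{CP19}: a foliation $\cK\subset T_X$ with $\mu^{\min}_\alpha(\cK)>0$ for some $\alpha\in\NM(X)$ has algebraic leaves.

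\begin{lemma}\label{lem:slope}
Assume \eqref{eq:standing}. If an integral class $\alpha\in\NM(X)$ is positive on every moving divisor, then every nonzero torsion-free quotient of $T_X$ has positive $\alpha$-degree.
\end{lemma}
\begin{proof}
All degrees are taken against $\alpha$. A torsion-free quotient of $T_X$ is generically generated by $\fg$. It thus has effective determinant and nonnegative degree. In particular, every subsheaf of $T_X$ has degree at most $\deg T_X$.

Suppose that a nonzero torsion-free quotient $\cQ=T_X/\cK$ has degree zero, and choose it of maximal rank $k$. If $T_X/\cK'$ is another torsion-free quotient of degree zero, then
\[
\deg(\cK\cap\cK')=2\deg T_X-\deg(\cK+\cK')\ge\deg T_X.
\]
Maximality gives $\cK\subset\cK'$. So $\cK$ is unique, and hence $G$-stable. Maximality also shows that every nonzero torsion-free quotient of $\cK$ has positive degree. As $\alpha$ is integral, either $\cK=0$ or $\mu_\alpha^{\min}(\cK)>0$.

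The image of $\bigwedge^k\fg\to H^0(X,\det\cQ)$ is a linear system of degree zero. By hypothesis it has no moving part, so it consists of one divisor $D$. It follows that the kernel $\fk$ of $\fg\to\cQ_x$ does not depend on $x\in U$. By equivariance, $\fk$ is an ideal of codimension $k$ containing $\fh$. It generates $\cK$ over $U$.

We show that $\fk$ is the Lie algebra of a closed connected subgroup $K\supset H$. If $\cK=0$, take $K=H$. Otherwise $\cK$ is a foliation with algebraic leaves. Let $K$ be the Zariski closure of the connected Lie subgroup with Lie algebra $\fk$. The orbit $Kx_0$ lies in the Zariski closure of a leaf, so $\dim K-\dim H\le\dim\fk-\dim\fh$. Hence $K$ has Lie algebra $\fk$.

The group $G/K$ is affine of dimension $k>0$. Pull back a nonconstant regular function along $U\to G/K$ to obtain a function $\varphi$ on $U$ that is annihilated by $\cK$. Let $B_j$ be a pole of $\varphi$. At its generic point write $\varphi=uz^{-d}$, where $z$ defines $B_j$ and $u$ is a unit. For a local section $v$ of $\cK$, the equation $v(\varphi)=0$ shows that $z$ divides $v(z)$. So $\cK$ is tangent to $B_j$. The vector fields in $\fg$ are tangent to $B_j$ as well. Therefore $\fg$ does not generate $\cQ$ along $B_j$, which means that $B_j$ is a component of $D$. In particular $B_j\cdot\alpha=0$. The polar divisor of $\varphi$ is then a moving divisor of degree zero, a contradiction.
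\end{proof}

\begin{lemma}\label{lem:untwist}
Assume \eqref{eq:standing}. If a gauged curve $(C,E,s)$ of degree $\beta$ satisfies $H^1(C,s^*T_X)=0$, then $\beta=f_*[\PP^1]$ for a map $f:\PP^1\to X$ whose image meets $U$.
\end{lemma}
\begin{proof}
Trivialize $E$ on two discs that overlap in a thin annulus around a circle. Since $E$ is topologically trivial, the transition function $g$ is null-homotopic. On the circle it is therefore a finite product of exponentials of continuous maps to $\fg$. Approximate these maps by Laurent polynomials. The remaining factor is holomorphic and close to the identity, so it has a holomorphic logarithm. After shrinking the annulus we obtain $g=\exp\xi_1\cdots\exp\xi_p$ with each $\xi_i$ holomorphic. The transition functions
\[
\exp((1-\tau)\xi_1)\cdots\exp((1-\tau)\xi_p),\qquad\tau\in\C,
\]
define a holomorphic family of bundles $E_\tau$ with $E_0=E$ and $E_1$ trivial.

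Let $R$ be the unipotent radical of $G$, and let $V$ be a faithful representation of $G/R$. The vanishing $H^0(E_\tau(V)(-1))=0$ holds at $\tau=1$, and hence outside a closed discrete set. Whenever it holds, the degree zero bundle $E_\tau(V)$ is trivial. Its reduction to $G/R$ is then a map from $\PP^1$ to the affine variety $\operatorname{GL}(V)/(G/R)$, so it is constant. Thus $E_\tau$ reduces to $R$. Since $R$ is an iterated central extension of additive groups and $H^1(\PP^1,\cO)=0$, the bundle $E_\tau$ is trivial. In particular this holds for all small $\tau\ne0$.

The normal bundle of $s(C)$ in $E\times^GX$ is $s^*T_X$. By Kodaira's stability theorem \cite{Kodaira63}, a compact submanifold whose normal bundle has vanishing $H^1$ persists under small deformations of the ambient manifold. So $s$ deforms to sections $s_\tau$ of $E_\tau\times^GX$. They have degree $\beta$ and meet $E_\tau\times^GU$. For small $\tau\ne0$, the section $s_\tau$ is the required map.
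\end{proof}

\subsection{Induction on dimension}\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a nonconstant map $f:\PP^1\to X_{\rm sm}$ meets $U$, then $\fg$ generates $f^*T_X$ generically, and so $f$ is free. We therefore need not check freeness. We argue by induction on $\dim X$; dimension zero is trivial.

First reduce to \eqref{eq:standing}. Replace $G$ by a finite cover with torsion-free fundamental group. Let $\widetilde X\to X$ be an equivariant resolution. Normalize $\widetilde X$ in the function field of $G/H^0$ and resolve equivariantly again. This gives a generically finite morphism $\pi:X'\to X$ such that $X'$ satisfies \eqref{eq:standing}. Since $\Eff(X)=\pi_*\Eff(X')$, Proposition~\ref{prop:eff} proves (a).

For a nonzero rational class $\alpha\in\NM(X)$, define $\pi^!\alpha$ by $D\cdot\pi^!\alpha=\pi_*D\cdot\alpha$. This class is rational and nef, and it pushes forward to $(\deg\pi)\alpha$. Suppose that a rational curve meeting the open orbit of $X'$ has class proportional to $\pi^!\alpha$. Its image in $\widetilde X$ has degree zero on each divisor exceptional over $X$, so it is disjoint from these divisors. As $X$ is $\Q$-factorial, they form the whole exceptional locus. The image in $X$ thus lies in $X_{\rm sm}$ and spans the ray of $\alpha$. For (b) we may therefore assume \eqref{eq:standing}, and we may take $\alpha$ integral.

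Suppose that $\alpha$ is positive on every moving divisor. Then $\mu^G_\alpha(T_X)>0$ by Lemma~\ref{lem:slope}. For large $m$, Proposition~\ref{prop:gauged} gives a gauged curve of degree $m\alpha$ with $s^*T_X$ ample. Lemma~\ref{lem:untwist} turns it into a rational curve of class $m\alpha$.

Suppose instead that $M\cdot\alpha=0$ for a moving divisor $M$. The rational map defined by $|M|$ is equivariant and regular on $U$. Resolve it equivariantly to obtain morphisms $\rho:W\to X$ and $h:W\to Z$, where $W$ is smooth, $\rho$ is an isomorphism over $U$, $h$ is surjective, and $\dim Z>0$. We have $\rho_*h^*\cO_Z(1)=M$. The rational nef class $\gamma=\rho^!\alpha$ therefore satisfies
\[
\rho_*\gamma=\alpha,\qquad h^*\cO_Z(1)\cdot\gamma=0.
\]
The morphism $h$ is smooth over the open orbit of $Z$. Let $i:Y\hookrightarrow W$ be the connected component through $x_0$ of a fibre. Then $Y$ is smooth and projective, with $\dim Y<\dim X$. The identity component of the stabilizer of $h(x_0)$ acts on $Y$ with dense orbit $Y\cap U$. So the induction hypothesis applies to $Y$.

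We claim that $\gamma\in i_*\NM(Y)$. This is a case of Peternell's fibre theorem (see \cite[Theorem~4.5]{FL16}), and here it has a short proof. The cone $i_*\NM(Y)$ is rational polyhedral. By duality, it suffices to show that $D\cdot\gamma\ge0$ for each divisor $D$ with $D|_Y$ pseudoeffective. Let $A$ be ample on $W$ and let $\epsilon>0$ be rational. Each component of a general fibre of $h$ is a translate of $Y$, and $G$ acts trivially on $N^1(W)$. Hence $D+\epsilon A$ is $h$-big. It becomes big after adding a multiple of $h^*\cO_Z(1)$, so $(D+\epsilon A)\cdot\gamma\ge0$. Letting $\epsilon\to0$ proves the claim.

The set $\{u\in\NM(Y):i_*u=\gamma\}$ is now a nonempty rational polyhedron. It contains a rational class $u$, which is nonzero because $\alpha\ne0$. By induction, a positive multiple of $u$ is the class of a rational curve in $Y$ meeting $Y\cap U$. Its image in $X$ meets $U$ and spans the ray of $\alpha$. This proves (b). Applying (b) to the finitely many extremal rays of $\NM(X)$ gives the displayed formula.
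\end{proof}

\end{document}
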